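\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cZ{\mathcal Z}
\def\EM{\mathrm{EM}}\def\Mnd{\mathrm{Mnd}}\def\Lift{\mathrm{Lift}}
\def\Wk{\mathrm{Wk}}\def\Sq{\mathrm{Sq}}\def\Ret{\mathrm{Ret}}
\def\Cat{\mathrm{Cat}}\def\Fun{\mathrm{Fun}}\def\Nat{\mathrm{Nat}}
\def\Map{\mathrm{Map}}\def\Alg{\mathrm{Alg}}\def\Proj{\mathrm{Proj}}
\def\LMod{\mathrm{LMod}}\def\RMod{\mathrm{RMod}}
\def\NMod{\mathrm{LMod}^{\mathrm{nu}}}
\def\id{\mathrm{id}}\def\op{\mathrm{op}}\def\pr{\mathrm{pr}}
\def\ot{\otimes}\def\oV{\overline V}
\def\ob#1{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
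\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The weak theory of monads in $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend B\"ohm's weak theory of monads from 2-categories to arbitrary
$(\infty,2)$-categories $\cK$. A weak morphism of monads respects the
multiplications up to coherent homotopy, and nothing is asked about the units.
With no assumption on $\cK$, weak morphisms are proven equivalent to weak
liftings in an $(\infty,2)$-category $\EM^w(\cK)$, which has a universal
property. Monads in $\EM^w(\cK)$ are identified with composite pre-monads.
If $\cK$ has Eilenberg--Moore objects, then all weak morphisms lift within
$\cK$ if and only if idempotent 2-cells split. In that case weak morphisms and
weak liftings form equivalent $(\infty,2)$-categories. The proofs rest on a
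description of coherent non-unital modules as retractions onto unital ones.
\end{abstract}
\maketitle

\section*{Introduction}

Weak Hopf algebras \cite{BNSz} and weak distributive laws \cite{Gar} give rise
to maps of monads which respect multiplications but not units. B\"ohm
\cite{B} organized such maps into a 2-category $\EM^w(\cK)$, for any
2-category $\cK$. Assuming that $\cK$ has Eilenberg--Moore objects and that
its idempotent 2-cells split, she constructed a pseudo-functor
$J^w:\EM^w(\cK)\to\cK$. She used it to prove that, for each pair of monads,
these maps are equivalent to liftings up to a retraction
\cite[Theorems 1.1, 3.5 and 4.4]{B}. B\"ohm, Lack and Street \cite{BLS}
explained the theory by local idempotent completion. They also showed that
$\EM^w(\cK)$ is a free completion under Eilenberg--Moore objects, provided that
idempotent 2-cells in $\cK$ split.

The unital theory of monads has since been extended to
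$(\infty,2)$-categories \cite{RV,Hau,Hei1}. For non-unital structures, the
theorems of Lurie \cite[\S5.4.3]{HA} and Harpaz \cite{Har} recover coherent
unitality when units are respected up to homotopy. The weak theory is about the
case when they are not, and to our knowledge it has had no coherent version.
It cannot be obtained by applying \cite{B,BLS} to a homotopy 2-category: a
solution of B\"ohm's equation up to homotopy may have no lifting, or several
inequivalent ones (Example \ref{ex:ho}).

In this paper the theory is established for every $(\infty,2)$-category $\cK$.
The main result is Theorem \ref{thm:main}. The basic tool is obtained in
Section \ref{sec:nu}: a coherent non-unital action of a unital algebra on an
object is the same as a retraction of that object onto a unital module. For
ordinary categories this is an elementary computation, related to Hayashi's
description of semifunctors \cite{Hay}; see \cite{BLS,Gar,RHE}. Our proof
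compares free objects instead. It uses a coherent form of the semifree monad of
Petri\c san and Sarkis \cite{PS}.

In Section \ref{sec:EM} we construct $\EM^w(\cK)$, show that its 1-cells are
presented by coherent weak morphisms, and give a universal property valid for
all $\cK$. Section \ref{sec:mnd} identifies its monads with composite
pre-monads. It follows that the completion theorem of \cite{BLS} holds for
$(\infty,2)$-categories, and we show that its splitting hypothesis cannot be
omitted. In Section \ref{sec:J}, B\"ohm's two hypotheses are shown to be
necessary and sufficient for the existence of $J^w$. In Section \ref{sec:lift}
we decide which weak morphisms lift within $\cK$. Under B\"ohm's hypotheses we
obtain equivalences of whole $(\infty,2)$-categories, rather than of their
hom-categories only. Section \ref{sec:app} treats weak distributive laws and
$(\infty,n)$-categories.

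Constructing $\EM(\cK)$ inside a functor 2-category is an idea of Lack and
Street \cite{LS}, and the use of idempotent complete values is from \cite{BLS}.
For ordinary 2-categories, most statements below are in \cite{B,BLS} or follow
readily from them. Weak morphisms are defined here directly in $\cK$, while
their coherent composition is constructed through $\EM^w(\cK)$. We do not
compare this with a definition by means of Gray tensor products.

{\bf Notations.} An $(\infty,2)$-category is an $\infty$-category enriched in
$\infty$-categories. The universe is enlarged when necessary. Juxtaposition and
$\ast$ stand for horizontal and vertical composition, and $(-)^\op$ reverses
1-cells. We write $\Cat$ for the $(\infty,2)$-category of $\infty$-categories,
$\Cat^\natural$ for its reflective full subcategory of idempotent complete
ones, and $(-)^\natural$ for the reflection. We say that {\em idempotent
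2-cells split} in $\cK$ if every $\cK(x,y)$ is idempotent complete. An
endomorphism $e$ {\em splits} if $e\simeq\iota\pi$ with $\pi\iota\simeq\id$.

The category $\Ret$ is generated by $\iota:0\to1$ and $\pi:1\to0$, subject to
$\pi\iota=\id$. By \cite[\S4.4.5]{HTT}, $\Fun(\Ret,\cC)$ is equivalent to the
$\infty$-category of diagrams $N_0\to M\to N_2$ in $\cC$ with invertible
composite. So its mapping spaces are
\begin{equation}\label{eq:ret}
\Map(N_0,N_0')\times_{\Map(N_0,M')}\Map(M,M')
\times_{\Map(M,N_2')}\Map(N_2,N_2').
\end{equation}

A {\em monad} on $k$ is an algebra $(t,\mu,\eta)$ in $\cK(k,k)$. An {\em EM
object} for it is a left $t$-module $v:k^t\to k$ which induces equivalences
$\cK(x,k^t)\simeq\LMod_t\cK(x,k)$. The bimodule $t$ then determines a right
$t$-module $f:k\to k^t$ with $vf\simeq t$, and $f\dashv v$ with unit $\eta$ and
a counit $\epsilon$. Besides \cite{HTT,HA}, we use the following results.
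\begin{itemize}
\item[(E1)] The enriched Yoneda lemma holds, and $\Fun(\cK,\Cat)$ is the free
cocompletion of $\cK^\op$ under weighted colimits. Its weighted limits and
colimits are pointwise. Restriction along $I:\cK\to\cL$ has the right adjoint
$I_*F(y)=\Nat(\cL(y,I-),F)$. See \cite{Hin,Hei2}.
\item[(E2)] EM objects are weighted limits \cite{RV,Hei1}. If $\cL$ has all of
them, then $t\mapsto v$ is a fully faithful functor from $\Alg(\cL(k,k))^\op$
to the slice $\infty$-category $\cL_{/k}$ \cite[Corollary 1.2]{Hei1}.
\end{itemize}

\section{Non-unital modules}\label{sec:nu}

Let $(A,\mu,\eta)$ be an algebra in a monoidal $\infty$-category $\cA$, and let
$\cM$ be left tensored over $\cA$. Deleting the nullary operation from the
operad of algebras and left modules gives an operad $\mathrm{LM}^{\mathrm{nu}}$.
Its algebras in $(\cA,\cM)$ which extend the non-unital algebra $A$ form the
$\infty$-category $\cB:=\NMod_A(\cM)$ of {\em non-unital modules}. There are
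forgetful functors
$$
\LMod_A(\cM)\xrightarrow{\ U\ }\cB\xrightarrow{\ G\ }\cM ,
$$
and $FX=A\ot X$ denotes the free unital module. For $M\in\cB$ with action $a$,
put $e_M:=a\circ(\eta\ot M)$, an endomorphism in $\cM$. Up to homotopy, module
maps commute with $e$, we have $e_Ma\simeq a$, and $e_M\simeq\id$ if $M$ is
unital.

In the next two lemmas, $\cA$ and $\cM$ are presheaf $\infty$-categories and
the tensor products preserve colimits in each variable.

\begin{lemma}\label{lem:free}
\begin{itemize}
\item[(1)] The functor $G$ is monadic, and its left adjoint $F^+$ satisfies
$GF^+X\simeq X\sqcup(A\ot X)$. Moreover, $\cB$ is presentable and $G$ preserves
limits and colimits.
\item[(2)] The map $q:F^+X\to UFX$ induced by $\eta\ot X$ has a section $j$ in
$\cB$, natural in $X$, such that $Gj$ is the coproduct inclusion.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{(1)} Consider the suboperad of $\mathrm{LM}^{\mathrm{nu}}$ in which
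the only operation with output the module colour is the identity. Its algebras
are pairs of a non-unital algebra and an object of $\cM$. By
\cite[Corollary 3.1.3.5]{HA}, the free $\mathrm{LM}^{\mathrm{nu}}$-algebra on
the pair $(A,X)$ is an operadic left Kan extension. Its algebra is $A$. Its
module is the colimit of the objects $A^{\ot n}\ot X$ over the category of
finite linear orders and monotone surjections. This category has two
components: the empty order alone, and a component with terminal object $n=1$.
So the colimit is $X\sqcup(A\ot X)$. The first inclusion is the unit, and the
second is the action on it.

The functor $G$ is conservative and creates geometric realizations
\cite[3.2.2.6, 3.2.3.1]{HA}, so it is monadic \cite[4.7.3.5]{HA}. The monad
preserves colimits, which gives the other claims \cite[\S4.2.3]{HA}.

\underline{(2)} Let $M$ be a non-unital module in any left tensored
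$\infty$-category, and let $N\to M$ be a monomorphism through which the action
factors. Then $N\to M$ underlies a module map. Indeed, for $B\in\cA$, the space
of maps of arrows $(B\ot N\to B\ot M)\to(N\to M)$ is a union of components of
$\Map(B\ot M,M)$. These components contain all the operations
$A^{\ot n}\ot M\to M$. Hence the $\mathrm{LM}^{\mathrm{nu}}$-algebra $M$ lifts
uniquely to the arrow $N\to M$.

Apply this to $F^+$, viewed as a module in $\Fun(\cM,\cM)$. The inclusion
$A\ot X\to X\sqcup(A\ot X)$ of presheaves is a monomorphism, and the action
factors through it by $(\id,\mu\ot X)$. We obtain a natural submodule of
$F^+X$. Since $Gq\simeq(\eta\ot X,\id)$, the restriction of $q$ to this
submodule is an equivalence. Its inverse gives $j$.
\end{proof}

Call a diagram $N_0\xrightarrow{b}M\xrightarrow{c}N_2$ in $\cB$ {\em
admissible} if $N_0$ and $N_2$ lie in the essential image of $U$, the map $cb$
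is an equivalence, and $b(cb)^{-1}c\simeq e_M$ in $\cM$.

\begin{lemma}\label{lem:adj}
The functor $U$ is fully faithful and has adjoints $L\dashv U\dashv R$. A
diagram is admissible if and only if it is equivalent to the diagram
$URM\xrightarrow{\iota}M\xrightarrow{\pi}ULM$ formed by the counit and the unit
at its middle object.
\end{lemma}

\begin{proof}
Both $G$ and $GU$ are conservative and preserve limits and colimits. So $U$
preserves them too, and the adjoints exist by presentability. The composite of
$Lq$ with the counit $LUFX\to FX$ is an equivalence, as $LF^+$ and $F$ are both
left adjoint to $GU$. Since $Lq$ also has a section, this counit is an
equivalence. Free modules generate under colimits, so $LU\simeq\id$. We now
omit $U$ from the notation.

The map $\Map(X,GRM)\to\Map(X,GM)$ induced by $\iota$ is, by adjunction,
$$
q^*:\Map_\cB(FX,M)\to\Map_\cB(F^+X,M).
$$
By the Yoneda lemma, $j^*$ gives a natural map $\rho:G\to GR$ with
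$\rho\iota\simeq\id$. The map $(jq)^*$ sends $g:X\to GM$ to
$a\circ(A\ot g)\circ(\eta\ot X)\simeq e_Mg$. Hence $\iota\rho\simeq e_M$.

As a retract of $G$, the functor $GR$ preserves colimits, and therefore so
does $R$. Thus it suffices to check invertibility of $\pi\iota:R\to L$ at
$M=F^+X$. There $\pi$ is $q$, and $e_M\simeq jq$, as one sees on the two
summands. So $(\iota,\rho)$ and $(j,q)$ split the same idempotent in the
homotopy category of $\cM$, and $q\iota$ is invertible. For general $M$ we have
$\pi\iota\rho\simeq\pi e_M\simeq e_{LM}\pi\simeq\pi$. Thus
$\rho\simeq(\pi\iota)^{-1}\pi$, and $(\iota,\pi)$ is admissible.

Conversely, let $(b,c)$ be admissible, and write $b\simeq\iota b'$ and
$c\simeq c'\pi$. Both $b$ and $\iota$ are the sections in splittings of $e_M$,
so $b'$ is invertible. Then $c'$ is invertible because
$cb\simeq c'(\pi\iota)b'$.
\end{proof}

\begin{theorem}\label{thm:nu}
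For arbitrary $\cA$, $\cM$ and $A$, there is a fully faithful functor
$$
\cR:=\LMod_A(\cM)\times_\cM\Fun(\Ret,\cM)\longrightarrow\NMod_A(\cM),
$$
natural in $\cM$, where the fibre product uses evaluation at $0$. It sends a
module $(N,a)$ with a retraction diagram
$N\xrightarrow{\iota}M\xrightarrow{\pi}N$ to the object $M$, with action
$\iota\circ a\circ(A\ot\pi)$. Its essential image consists of those $M$ for
which $e_M$ splits. If $\cM$ is idempotent complete, it is an equivalence.
\end{theorem}

\begin{proof}
Let $\cZ\subseteq\Fun([2],\cB)$ be the full subcategory of admissible diagrams.
First let $\cA$ and $\cM$ be as in the lemmas. Consider the functors
\begin{equation}\label{eq:zig}
\cR\longleftarrow\cZ\longrightarrow\cB .
\end{equation}
The left one keeps the underlying diagram and the module structure of $N_2$.
The right one keeps the module $M$. It is essentially surjective by Lemma
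\ref{lem:adj}. The same lemma shows that, in \eqref{eq:ret}, the maps
$\Map(N_0,N_0')\to\Map(N_0,M')$ and $\Map(N_2,N_2')\to\Map(M,N_2')$ are
equivalences. So $\cZ\simeq\cB$.

Taking the middle object is a conservative, colimit preserving functor to $\cM$
on both of the cocomplete $\infty$-categories $\cR$ and $\cZ$. By
\cite[Corollary 4.7.3.16]{HA}, $\cZ\to\cR$ is an equivalence provided that it
sends the free object $FX\xrightarrow{j}F^+X\xrightarrow{q}FX$ to a free object
on $X$. The space of maps from its image to an object $N_0\to M\to N_2$ of
$\cR$ is
\begin{multline*}
\Map(A\ot X,N_0)\times_{\Map(A\ot X,M)}\Map(X\sqcup(A\ot X),M)\\
\times_{\Map(X\sqcup(A\ot X),N_2)}\Map_A(FX,N_2).
\end{multline*}
The first fibre product is $\Map(A\ot X,N_0)\times\Map(X,M)$. Since
$N_0\to N_2$ is an equivalence, the whole space is
$$
\Map(X,M)\times_{\Map(X,N_2)}\Map_A(FX,N_2)\simeq\Map(X,M),
$$
as required.

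In general, embed $\cA$ and $\cM$ in their presheaf $\infty$-categories, with
Day convolution \cite[\S4.8.1]{HA}. Each $\infty$-category in \eqref{eq:zig} is
the full subcategory of its presheaf counterpart on the diagrams whose
underlying objects lie in $\cM$. So $\cZ\to\cR$ remains an equivalence, and
$\cZ\to\cB$ is fully faithful. A module $M$ is in the image exactly when its
retract $RM$ lies in $\cM$. This happens exactly when $e_M$ splits in $\cM$, and
always if $\cM$ is idempotent complete. Finally, \eqref{eq:zig} is natural in
$\cM$, and the action on $M$ is
$a_M\simeq\iota\pi a_M\simeq\iota\circ a\circ(A\ot\pi)$.
\end{proof}

\section{The $(\infty,2)$-category $\EM^w(\cK)$}\label{sec:EM}

From now on $\cK$ is an arbitrary $(\infty,2)$-category, and $t$ and $t'$ are
monads on objects $k$ and $k'$. The $\infty$-category $\RMod_t\cK(k,k')$ is
left tensored over $\cK(k',k')$.

\begin{definition}\label{def:weak}
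A {\em weak morphism} $t\to t'$ is a 1-cell $V:k\to k'$ together with a
non-unital left $t'$-module structure on the free right $t$-module $Vt$. Weak
morphisms form the $\infty$-category
$$
\Wk(t,t'):=\cK(k,k')\times_{\RMod_t\cK(k,k')}\NMod_{t'}(\RMod_t\cK(k,k')).
$$
\end{definition}

Since $t'Vt$ is free, the action amounts to a 2-cell $\psi:t'V\Rightarrow Vt$.
Associativity consists of a homotopy
$$
V\mu\ast\psi t\ast t'\psi\simeq\psi\ast\mu'V
$$
and its higher coherences. We write $(V,\psi)$ for all of these data. In a
2-category they are exactly the 1-cells of \cite[Theorem 1.1]{B}, and a
morphism $(V,\psi)\to(W,\phi)$ is a 2-cell $\omega:V\Rightarrow W$ with
$\phi\ast t'\omega=\omega t\ast\psi$.

\begin{lemma}\label{lem:pr}
Let $v:d\to k$ be an EM object of a monad $t$ in an $(\infty,2)$-category
$\cL$. Let $\cL(d,x)^\pr$ be the full subcategory of retracts of the 1-cells
$Vv$, for $V:k\to x$.
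\begin{itemize}
\item[(1)] A 1-cell $X$ lies in $\cL(d,x)^\pr$ if and only if $X\epsilon$ has a
section.
\item[(2)] The $\cL(x,x)$-linear functor $\cL(d,x)^\pr\to\RMod_t\cL(k,x)$,
$X\mapsto Xf$, is fully faithful. It sends $Vv$ to the free module $Vt$,
naturally in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{(1)} The 2-cell $Vv\epsilon$ has the section $V\eta v$, and the
property passes to retracts. Conversely, a section of $X\epsilon$ makes $X$ a
retract of $(Xf)v$.

\underline{(2)} The map $\Map(Vv,X)\to\Map_t(Vt,Xf)\simeq\Map(V,Xf)$ is the
equivalence given by the adjunction $(-)v\dashv(-)f$. Now pass to retracts.
\end{proof}

Put $\cP:=\Fun(\cK,\Cat^\natural)^\op$, and define $I:\cK\to\cP$ by
$Ik=\cK(k,-)^\natural$. By (E1),
$$
\cP(Y,Ix)\simeq Y(x),\qquad \cP(Ik,Ix)\simeq\cK(k,x)^\natural .
$$
So $I$ is locally fully faithful, and we omit it on 1-cells and 2-cells.
Moreover, $\cP$ has all weighted limits, and each of its objects is a weighted
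limit of objects $Ix$. In particular, $\cP$ has EM objects and its idempotent
2-cells split. Call $w:Y\to Z$ in $\cP$ {\em dense} if every object of every
$Y(x)$ is a retract of $Xw$ for some $X\in Z(x)$.

\begin{lemma}\label{lem:dense}
A 1-cell $w:Y\to Z$ in $\cP$ is an EM object of some monad on $Z$ if and only if
it is dense and has a left adjoint.
\end{lemma}

\begin{proof}
Let $w$ be an EM object. The retracts of the objects $Xw$ form a full
subfunctor $Y'\subseteq Y$, with values in $\Cat^\natural$. The universal
module $w$ lies in the full subcategory $\cP(Y',Z)$ of $\cP(Y,Z)$. It is
therefore classified by a natural transformation $Y\Rightarrow Y'$ whose
composite with the inclusion is the identity of $Y$. Hence $Y'=Y$.

Conversely, let $w$ be dense and $g\dashv w$. Then $s=wg$ is an endomorphism
object of $w$, so it is a monad acting on $w$ \cite[\S4.7.1]{HA}. Let
$v_s:Z^s\to Z$ be its EM object and $h:Y\to Z^s$ the comparison. Then
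$v_sh\simeq w$ and $hg\simeq f_s$. Composition with $h$ gives an equivalence
$\Map(Xv_s,X'v_s)\to\Map(Xw,X'w)$, because adjunction identifies both sides with
$\Map(X,X's)$. Since $v_s$ and $w$ are dense and $Z^s(x)$ is idempotent
complete, $Z^s(x)\to Y(x)$ is an equivalence for all $x$.
\end{proof}

For a monad $t$ on $Ik$, write $v:\ob t\to Ik$ for its EM object in $\cP$. We
define $\EM^w(\cK)\subseteq\cP$ as the full sub-$(\infty,2)$-category on the
objects $\ob t$, where $t$ is a monad in $\cK$. It contains $Ik=\ob{\id_k}$.
Let $\Proj_t(x)\subseteq\RMod_t(\cK(k,x)^\natural)$ be the full subcategory of
retracts of the free modules $Vt$, for $V\in\cK(k,x)$.

\begin{theorem}\label{thm:EM}
For any $(\infty,2)$-category $\cK$, the following assertions hold.
\begin{itemize}
\item[(1)] The functor $X\mapsto v'Xf$ is an equivalence
$$\EM^w(\cK)(\ob t,\ob{t'})\simeq\LMod_{t'}(\Proj_t(k')).$$
\item[(2)] $\Wk(t,t')$ is equivalent to the $\infty$-category of triples
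consisting of a 1-cell $V:k\to k'$ in $\cK$, a 1-cell $\oV:\ob t\to\ob{t'}$,
and a retraction diagram
$v'\oV\overset{\iota}{\Rightarrow}Vv\overset{\pi}{\Rightarrow}v'\oV$. Under
this equivalence,
\begin{equation}\label{eq:psi}
Vv\epsilon\ast\psi v\simeq\iota\ast v'\epsilon'\oV\ast t'\pi .
\end{equation}
Every 1-cell $\oV$ of $\EM^w(\cK)$ arises from a weak morphism.
\end{itemize}
\end{theorem}

\begin{proof}
\underline{(1)} By Lemma \ref{lem:dense}, every object of $\cP(\ob t,Ik')$ is a
retract of some $Vv$ with $V$ in $\cK$. By Lemma \ref{lem:pr} and idempotent
completeness, $X\mapsto Xf$ is thus a linear equivalence
$\cP(\ob t,Ik')\simeq\Proj_t(k')$. Pass to left $t'$-modules.

\underline{(2)} Apply Theorem \ref{thm:nu} to $A=t'$ and $\cM=\Proj_t(k')$, and
pull back along the functor $\cK(k,k')\to\cM$, $V\mapsto Vt$. On one side we
get $\Wk(t,t')$, since the fibre product in Definition \ref{def:weak} involves
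only free right modules. On the other side we get the triples, by (1). Formula
\eqref{eq:psi} is the formula for the action in Theorem \ref{thm:nu}. The last
claim holds because $v'\oV$ is always a retract of some $Vv$.
\end{proof}

\begin{theorem}\label{thm:univ}
Let $\cK$ be arbitrary, and let idempotent 2-cells split in $\cL$. Restriction
along $I$ is an equivalence between the $(\infty,2)$-categories of
\begin{itemize}
\item[(i)] functors $\overline F:\EM^w(\cK)\to\cL$ which preserve the EM
objects $v:\ob t\to Ik$;
\item[(ii)] functors $F:\cK\to\cL$ such that $Ft$ has an EM object for every
monad $t$ in $\cK$.
\end{itemize}
If $F$ is locally fully faithful, then so is $\overline F$. In that case a
1-cell $X:\overline F\ob t\to\overline F\ob{t'}$ is in its essential image if
and only if $(\overline Fv')X$ is a retract of some $(FV)(\overline Fv)$.
\end{theorem}

\begin{proof}
First let $\cL=\Cat^\natural$. By (E1), restriction has the right adjoint given
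by $I_*F(Y)=\Nat(Y,F)=\cP(F,Y)$. The functor $I_*F$ preserves the EM objects
$v$, and the counit $\cP(F,Ik)\to Fk$ is an equivalence. Hence the unit
$H\to I_*I^*H$ is an equivalence at each $Ik$. If $H$ is as in (i), it is then
an equivalence at each $\ob t$. This proves the first claim for
$\Cat^\natural$, and so also for $\Fun(\cL^\op,\Cat^\natural)$. A general $\cL$
embeds in the latter by the Yoneda embedding, which preserves and reflects EM
objects. The extension of $F$ takes values in $\cL$ exactly when (ii) holds.

If $F$ is locally fully faithful, then $\overline F$ is fully faithful on each
$\cK(k,x)^\natural$. It preserves the adjunction $f\dashv v$, and hence the
equivalence $\Map(Vv,X)\simeq\Map(V,Xf)$. So it is fully faithful on
$\cP(\ob t,Ik')$. This $\infty$-category is idempotent complete and consists of
the retracts of the 1-cells $Vv$, which determines its image. Now pass to left
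$t'$-modules.
\end{proof}

\begin{corollary}
If $\cK$ is a 2-category, then $\EM^w(\cK)$ is biequivalent to the 2-category
$\cD$ constructed in \cite[Theorem 1.1]{B}.
\end{corollary}

\begin{proof}
Replace a 2-cell $\varrho:V\Rightarrow Wt$ of $\cD$ by the right $t$-linear map
$r=W\mu\ast\varrho t$. The two axioms on $\varrho$ say that $r$ commutes with
the $t'$-actions and that $e_{Wt}\ast r=r$. Such maps are the bimodule maps
between the images of the idempotents. Thus
$\cD(t,t')\simeq\LMod_{t'}(\Proj_t(k'))$, and in particular
$\cD(t,\id_{k'})\simeq\Proj_t(k')$. The first equivalence is induced by
composition with the $t'$-module $(k',\eta'):t'\to\id_{k'}$. So idempotent
2-cells split in $\cD$, and the object $t'$ is an EM object of the monad $t'$.
By Theorem \ref{thm:univ}, the inclusion $\cK\to\cD$ extends to a
biequivalence.
\end{proof}

\section{Monads in $\EM^w(\cK)$ and pre-monads in $\cK$}\label{sec:mnd}

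A {\em pre-monad} on $k$ is an algebra in $\cK(k,k)^\natural$, that is, a monad
on $Ik$. For 2-categories this agrees with \cite[Definition 2.1]{B}, by
\cite[\S2.1]{BLS}. The next theorem is the coherent form of
\cite[Theorem 2.3 and Proposition 3.7]{B}.

\begin{theorem}\label{thm:wreath}
For any monad $t$ in any $(\infty,2)$-category $\cK$, the assignment
$s\mapsto u=vsf$ is an equivalence between the $\infty$-categories of
\begin{itemize}
\item[(i)] monads $s$ on $\ob t$ in $\EM^w(\cK)$;
\item[(ii)] pre-monads $u$ on $k$ with an algebra map $t\to u$ for which the
right $t$-module $u$ lies in $\Proj_t(k)$.
\end{itemize}
The EM objects of $s$ and $u$ in $\cP$ have the same domain.
\end{theorem}

\begin{proof}
By (E2), monads on $\ob t$ are dual to the full subcategory of $\cP_{/\ob t}$
on those $w$ which are EM objects. Likewise, pre-monads under $t$ are dual to
the full subcategory on those $w$ for which $vw$ is an EM object. By Lemma
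\ref{lem:dense}, the first condition holds if and only if the second holds and
$w$ has a left adjoint. So let $w:\ob u\to\ob t$ come from an algebra map
$t\to u$. We must show that $w$ has a left adjoint exactly when
$u\in\Proj_t(k)$. Note that the bimodule map $t\to u$ is a map
$f\Rightarrow wf_u$ of right $t$-modules.

If $g\dashv w$, its mate $gf\Rightarrow f_u$ is a map of right $t$-modules. It
is invertible, being the comparison of two left adjoints of $vw$. Hence
$u\simeq(vwg)f$ lies in $\Proj_t(k)$.

Conversely, let $u\in\Proj_t(k)$. As in Theorem \ref{thm:EM}(1), the
$u$-$t$-bimodule $u$ defines $g:\ob t\to\ob u$ with $gf\simeq f_u$, and the
bimodule map $t\to u$ defines $\theta:\id\Rightarrow wg$. For an object $Z$ of
$\cP$ and 1-cells $X:\ob t\to Z$ and $X':\ob u\to Z$, the 2-cell $\theta$
induces
$$
\Map(Xw,X')\to\Map(X,X'g).
$$
If $Z=Ix$ and $X=Vv$, adjunction identifies this with the identity of
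$\Map(V,X'f_u)$. By passing to retracts, it is an equivalence whenever $Z=Ix$.
The property that a given natural transformation is the unit of an adjunction
is stable under limits and cotensors in $\Cat$. So $\theta$ induces an
adjunction $(-)w\dashv(-)g$ for every $Z$, and $g\dashv w$.
\end{proof}

\begin{corollary}\label{cor:free}
If idempotent 2-cells split in $\cK$, then $\EM^w(\cK)$ has all EM objects. If
$\cL$ has EM objects and its idempotent 2-cells split, then functors
$\cK\to\cL$ are equivalent to functors $\EM^w(\cK)\to\cL$ which preserve all EM
objects.
\end{corollary}

\begin{proof}
Every pre-monad is now a monad in $\cK$. By Theorem \ref{thm:wreath},
$\EM^w(\cK)$ is closed under EM objects in $\cP$. These are preserved by the
functors $\cP(F,-)$, and so by the extensions in Theorem \ref{thm:univ}.
\end{proof}

\begin{example}
The hypothesis on $\cK$ cannot be dropped from Corollary \ref{cor:free}. Let
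$\cK$ have one object $k$, and let $\cK(k,k)$ be the category of finite sets of
cardinality other than $0$ and $2$, with the cartesian product. Then
$\cK(k,k)^\natural$ consists of all non-empty finite sets, so the group $C_2$
is a monad on $Ik$. Suppose that it has an EM object $\ob t$ in $\EM^w(\cK)$.
Taking 1-cells from $Ik$, the categories of non-empty finite $t$-sets and
$C_2$-sets are equivalent. The $t$-set $t$ is connected and projective, and it
has $|t|$ endomorphisms. The only connected projective $C_2$-set has two
endomorphisms. So $|t|=2$, which is impossible.
\end{example}

\section{A functor $\EM^w(\cK)\to\cK$}\label{sec:J}

\begin{theorem}\label{thm:J}
For an $(\infty,2)$-category $\cK$, the following are equivalent.
\begin{itemize}
\item[(i)] $\cK$ has EM objects and its idempotent 2-cells split.
\item[(ii)] There is a functor $J^w:\EM^w(\cK)\to\cK$ with $J^wI\simeq\id$
which preserves the EM objects $v:\ob t\to Ik$.
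\item[(iii)] $I:\cK\to\EM^w(\cK)$ is fully faithful and has a right adjoint.
\end{itemize}
In this case the extension $J^w$ is unique up to contractible choice, right
adjoint to $I$, and locally fully faithful. A 1-cell $X:k^t\to k'^{\,t'}$ lies
in its essential image if and only if $v'X\epsilon$ has a section.
\end{theorem}

\begin{proof}
\underline{(i)$\Leftrightarrow$(ii)} Given (i), apply Theorem \ref{thm:univ} to
the identity of $\cK$. With Lemma \ref{lem:pr}(1), this also gives uniqueness,
local full faithfulness and the image. Given (ii), the 1-cells $J^wv$ are EM
objects. Also $\cK(x,y)$ is a retract of $\cK(x,y)^\natural$, so it is
idempotent complete.

\underline{(i)$\Leftrightarrow$(iii)} The functor $I$ is fully faithful exactly
when idempotent 2-cells split. If so, then
$\EM^w(\cK)(Ix,\ob t)\simeq\LMod_t\cK(x,k)$, naturally in $x$. This is
representable exactly when $t$ has an EM object. Under (i), the resulting
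equivalence with $\cK(x,J^w\ob t)$ is induced by $J^w$, so $I\dashv J^w$.
\end{proof}

\section{Weak liftings}\label{sec:lift}

As in \cite[Section 4]{B}, a 2-cell between weak liftings may respect $\iota$,
or $\pi$, or both. Accordingly, let $\sigma\in\{\iota,\pi,\iota\pi\}$ and put
$$
\mathbb I^\iota=\{0\to1\},\qquad \mathbb I^\pi=\{0\leftarrow1\},\qquad
\mathbb I^{\iota\pi}=\Ret .
$$
For $\sigma=\iota,\pi$, the next lemma gives the familiar lax and oplax
squares. We include a construction which covers all three cases.

\begin{lemma}\label{lem:sq}
There is an $(\infty,2)$-category $\Sq^\sigma(\cL)$, functorial in $\cL$, whose
objects are the 1-cells of $\cL$, and whose hom-$\infty$-category from
$v:d\to c$ to $v':d'\to c'$ is
\begin{equation}\label{eq:sq}
\cL(d,d')\times_{\cL(d,c')}\Fun(\mathbb I^\sigma,\cL(d,c'))
\times_{\cL(d,c')}\cL(c,c').
\end{equation}
Here a pair $(\oV,V)$ prescribes the values $v'\oV$ at $0$ and $Vv$ at $1$. The
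composite of two squares has edges $\oV'\oV$ and $V'V$, and its 2-cells are
$V'\iota\ast\iota'\oV$ and $\pi'\oV\ast V'\pi$, as applicable.
\end{lemma}

\begin{proof}
Embed $\cL$ in its free completion $\cL^\dagger=\Fun(\cL,\Cat)^\op$. For
$v:d\to c$, form the pullback $S=d\times_c c^{\mathbb I^\sigma}$ along
evaluation at $0$. The projection and evaluation at $1$ give a span
$d\xleftarrow{p}S\xrightarrow{r}c$. Let $\Sq^\sigma(\cL)$ be the full
sub-$(\infty,2)$-category on these spans in the $(\infty,2)$-category of
span-shaped diagrams in $\cL^\dagger$. It is functorial in $\cL$ by (E1).

By the universal property of $S'$, the hom-$\infty$-category of two spans is
\eqref{eq:sq} with $\cL^\dagger(S,c')$ in place of $\cL(d,c')$. The prescribed
values are then $N=v'\oV p$ and $M=Vr$. Constant diagrams give $\delta:d\to S$
with $p\delta\simeq\id$ and $r\delta\simeq v$. We claim that restriction along
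$\delta$ is an equivalence onto \eqref{eq:sq}.

If $0$ is initial in $\mathbb I^\sigma$, then $\delta\dashv p$, so restriction
is an equivalence on the spaces $\Map(Xp,-)$. If $0$ is terminal, then
$p\dashv\delta$, and the same holds for $\Map(-,Xp)$. This proves the claim for
$\sigma=\iota,\pi$, where \eqref{eq:sq} is a comma $\infty$-category. In $\Ret$
the object $0$ is both initial and terminal. The objects over a fixed pair
$(\oV,V)$ form the fibre at the identity of
$$
\Map(N,M)\times\Map(M,N)\to\Map(N,N).
$$
Morphisms are computed from \eqref{eq:ret}, with $\Map(\oV,\overline W)$ and
$\Map(V,W)$ replacing its first and middle factors. These two spaces are
unchanged by restriction. All other spaces involved have a source or a target
of the form $Xp$. This proves the claim.

Let $\iota_S:vp\Rightarrow r$ be the universal 2-cell. The map of spans
corresponding to $\iota$ is given by $V\iota_S\ast\iota p$, since this
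restricts to $\iota$ along $\delta$. Composing two such maps gives
$V'\iota\ast\iota'\oV$. The case of $\pi$ is dual.
\end{proof}

\begin{definition}
A square is {\em split} if its $\mathbb I^\sigma$-diagram extends to $\Ret$.
\begin{itemize}
\item[(1)] $\Lift^\sigma(\cK)\subseteq\Sq^\sigma(\cK)$ has as objects the EM
objects $k^t\to k$ which exist in $\cK$. Its 1-cells are the split squares,
called {\em weak liftings}.
\item[(2)] $\Mnd^\sigma(\cK)\subseteq\Sq^\sigma(\EM^w(\cK))$ has as objects the
1-cells $\ob t\to Ik$, for all monads $t$ in $\cK$. Its 1-cells are the split
squares whose edge $V$ lies in $\cK$.
\end{itemize}
Both are locally full, and we denote their objects simply by $t$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cK$ be any $(\infty,2)$-category and let
$\sigma\in\{\iota,\pi,\iota\pi\}$.
\begin{itemize}
\item[(1)] We have $\Mnd^{\iota\pi}(\cK)(t,t')\simeq\Wk(t,t')$. Every 1-cell of
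$\Mnd^\sigma(\cK)$ comes from a weak morphism, and the composite of $(V,\psi)$
and $(V',\psi')$ has underlying data $(V'V,V'\psi\ast\psi'V)$. For a 2-category
$\cK$ and $\sigma=\iota,\pi$, we recover the 2-categories of
\cite[Corollary 1.4]{B}, up to biequivalence.
\item[(2)] Suppose that $t$ and $t'$ have EM objects in $\cK$. Then
$\Lift^\sigma(\cK)(t,t')$ embeds fully faithfully in $\Mnd^\sigma(\cK)(t,t')$.
The essential image consists of the weak morphisms for which the endomorphism
$Vv\epsilon\ast\psi v\ast\eta'Vv$ of $Vv$ splits in $\cK(k^t,k')$.
\item[(3)] Suppose that $\cK$ has EM objects. The embeddings in {\rm(2)} are
all equivalences if and only if idempotent 2-cells split in $\cK$. In that case
$J^w$ induces an equivalence of $(\infty,2)$-categories
$$
\Mnd^\sigma(\cK)\simeq\Lift^\sigma(\cK).
$$
\end{itemize}
\end{theorem}

\begin{proof}
\underline{(1)} The first claim is Theorem \ref{thm:EM}(2). Every 1-cell comes
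from a weak morphism because the squares are split. Denote the 2-cell
\eqref{eq:psi} by $\alpha$. By Lemma \ref{lem:sq}, the corresponding 2-cell of
a composite is
\begin{align*}
V'\iota\ast\alpha'\oV\ast t''V'\pi
&\simeq V'\iota\ast V'v'\epsilon'\oV\ast\psi'v'\oV\ast t''V'\pi\\
&\simeq V'\alpha\ast\psi'Vv .
\end{align*}
Its mate is $V'\psi\ast\psi'V$.

In a 2-category, $\iota$ is monic. So a 2-cell of $\Mnd^\iota(\cK)$ is a 2-cell
$\omega:V\Rightarrow W$ such that $\omega t$ restricts to a bimodule map between
the images of the idempotents. This says that $\omega t\ast\psi\ast\eta'V$ is a
2-cell of B\"ohm's $\EM^w(\cK)$, which is the condition in
\cite[Lemma 1.2(1)]{B}. Dually, for $\pi$ we get \cite[Lemma 1.2(2)]{B}. The
projections to $\cK$ are locally faithful, so these identifications are
coherently compatible with composition.

\underline{(2)} In a split square in $\cK$, the 1-cell $v'\oV$ lies in
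$\cK(k^t,k')^\pr$. So by \eqref{eq:sq}, both $\infty$-categories consist of the
split diagrams in a fibre product
\begin{equation}\label{eq:both}
\LMod_{t'}(\cM)\times_\cM\Fun(\mathbb I^\sigma,\cM)\times_\cM\cK(k,k').
\end{equation}
For $\Lift^\sigma$ we have $\cM=\cK(k^t,k')^\pr$. For $\Mnd^\sigma$ we have
$\cM=\Proj_t(k')$, by Theorem \ref{thm:EM}(1). Lemma \ref{lem:pr} embeds the
first $\cM$ in the second, linearly, fully faithfully and compatibly with the
functors from $\cK(k,k')$. This gives the embedding. A square is in its image
exactly when its value at $0$ comes from $\cK(k^t,k')^\pr$. That value splits
$e_{Vt}$, which is the image of $Vv\epsilon\ast\psi v\ast\eta'Vv$ under
$X\mapsto Xf$. The criterion follows from the uniqueness of splittings in a
homotopy category.

\underline{(3)} If idempotent 2-cells split, then the embedding of the first
$\cM$ in the second is an equivalence, and hence so is the embedding in (2).
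Conversely, take identity monads on $k$ and $k'$. Each object of
$\cK(k,k')^\natural$ is a retract of some $V$, so it is the value at $0$ of a
split square. If that square comes from $\Lift^\sigma(\cK)$, the object lies in
$\cK(k,k')$.

Finally, $\Sq^\sigma(J^w)$ restricts to an essentially surjective functor
$\Mnd^\sigma(\cK)\to\Lift^\sigma(\cK)$. On the hom-$\infty$-categories
\eqref{eq:both} it is induced by the linear functor
$J^w:\cP(\ob t,Ik')\to\cK(k^t,k')^\pr$. This is an equivalence by Theorem
\ref{thm:J}.
\end{proof}

For a 2-category $\cK$, taking hom-categories in part (3) gives
\cite[Theorem 4.4]{B}, including its assertion about monoidal structures.

\section{Applications}\label{sec:app}

Call a monad in $\Mnd^{\iota\pi}(\cK)$ a {\em coherent weak distributive law}.
For the 2-category of ordinary categories this is Garner's notion \cite{Gar}.
In a 2-category, weak and partial entwining structures give comonads in
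$\Mnd^\iota(\cK)$ and $\Mnd^\pi(\cK)$, respectively \cite[Section 5]{B}. The
following extends \cite[Corollary 5.1]{B} and \cite[Proposition 13]{Gar}.

\begin{corollary}
Let $\cK$ have EM objects and let its idempotent 2-cells split. Monads,
respectively comonads, on $t$ in $\Mnd^\sigma(\cK)$ are equivalent to those in
$\Lift^\sigma(\cK)$. Such a monad, with underlying 1-cell $s$, yields a monad
$\overline s$ on $k^t$ and a monad $u$ on $k$, such that $u$ is a retract of
$st$ and $k^u\simeq(k^t)^{\overline s}$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:main}(3). Taking the edge $\oV$
of a square is a functor $\Mnd^\sigma(\cK)\to\EM^w(\cK)$. It gives a monad $m$
on $\ob t$, and $vm$ is a retract of $sv$. Put $\overline s=J^wm$ and $u=vmf$.
Now use Theorem \ref{thm:wreath} and the fact that $J^w$ preserves EM objects.
\end{proof}

Non-invertible cells of higher dimension can be included too. For example, this
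covers pseudomonads in tricategories. Let $\cK$ be an $(\infty,n)$-category,
$2\le n<\infty$. For an $(\infty,n-1)$-category $\Theta$, let $\cK^\Theta$ be
the $(\infty,2)$-category whose homs are the underlying $\infty$-categories of
$\Fun(\Theta,\cK(x,y))$. An EM object in $\cK$ is a module which is an EM object
in every $\cK^\Theta$. The space of weak morphisms $t\to t'$ in $\cK^\Theta$
takes colimits in $\Theta$ to limits. So it is represented by an
$(\infty,n-1)$-category of weak morphisms.

\begin{corollary}
Let $t$ and $t'$ have EM objects in an $(\infty,n)$-category $\cK$, and let the
underlying $\infty$-category of $\cC=\cK(k^t,k')$ be idempotent complete. Then
the $(\infty,n-1)$-category of weak morphisms $t\to t'$ is equivalent to that of
weak liftings, defined by \eqref{eq:sq} with $\mathbb I^\sigma=\Ret$.
\end{corollary}

\begin{proof}
The Yoneda embedding identifies $\cC$ with a full subcategory, closed under
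retracts, of its enriched presheaves. Hence the underlying $\infty$-category
$\cM$ of $\Fun(\Theta,\cC)$ is closed under retracts in a cocomplete
$\infty$-category, and so it is idempotent complete. Lemma \ref{lem:pr}
identifies weak morphisms in $\cK^\Theta$ with non-unital $t'$-module structures
on objects $Vv$ of $\cM$. Theorem \ref{thm:nu} identifies these with weak
liftings. Both identifications are natural in $\Theta$.
\end{proof}

\begin{example}\label{ex:ho}
The coherence data in Definition \ref{def:weak} cannot be discarded. Let
$\cK=\Cat^\natural$, let $t$ be the identity monad on the point, and let $k'$ be
the $\infty$-category of spaces.

For $t'=\id$, a weak morphism in the homotopy 2-category of $\cK$ is a space
with a homotopy idempotent. Freyd and Heller \cite{FH} gave one which does not
split. It has no weak lifting, and by Theorem \ref{thm:nu} it has no coherent
refinement.

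For $t'=C_2\times(-)$ and $V=BC_2$, the group extensions $C_4$ and
$C_2\times C_2$ give two coherent actions on $V$. Their maps $\psi$ are
homotopic, since every self-equivalence of $BC_2$ is homotopic to the identity.
The two liftings are inequivalent, since their homotopy quotients are $BC_4$ and
$B(C_2\times C_2)$.
\end{example}

\end{document}
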